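\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Proof}{\smallskip\noindent\textit{\textbf{Proof}}\quad}
\newcommand{\Proofof}[1]{\smallskip\noindent\textit{\textbf{Proof of #1:}}\quad}
\newcommand{\QED}{\hfill\ensuremath{\blacksquare}\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Approximate Maximum Flow on Undirected Graphs\\ by Averaging and Contracting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller and Peng showed that a $1-\epsilon$ approximate maximum flow in an
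undirected graph with $m$ edges and a recursive $\sqrt{n}$-separator structure
can be found in $\tilde{O}(m^{6/5}\epsilon^{-6.1})$ time.
We give a short, self-contained proof of this theorem.
The proof makes no use of the separators, and gives a running time of
$O(m^{1+\gamma}\epsilon^{-2-\gamma})$ on all capacitated undirected graphs,
for any constant $\gamma>0$.
It needs no linear system solvers, sparsifiers, low-stretch trees or
cut-matching games.

The main step is a partitioning routine.
Each vertex holds a probability distribution and repeatedly averages it with
those of its neighbors, more slowly across edges where they differ more.
Vertices with similar distributions are then contracted.
A single concavity argument, applied to the entropy and to a truncation of it,
shows that this removes most of the capacity while approximately preserving any
given cut.
\end{abstract}

\section{Introduction}
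\label{sec:intro}

Given a graph with edge capacities and two vertices $s$ and $t$, how much flow
can be sent from $s$ to $t$?
Algorithms for this question go back to Ford and Fulkerson \cite{FF56}.
On undirected graphs, Christiano et al.\ \cite{CKM11} used electrical flows to
come within a factor $1-\epsilon$ of the optimum in about $m^{4/3}$ time.
Miller and Peng \cite{MP13} lowered the exponent for graphs with small
separators.
Their main theorem states that, given an $r$-division and a recursive separator
tree for each of its groups, a randomized algorithm finds a $1-\epsilon$
approximate maximum flow in $\tilde{O}(m^{6/5}\epsilon^{-6.1})$ time.%
\footnote{$\tilde{O}(\cdot)$ hides a constant power of $\log(m/\epsilon)$,
or of $\log U$ in statements that involve the capacity bound $U$.}
Their proof nests two multiplicative weights loops, and combines Laplacian
solvers, spectral sparsifiers and an approximate form of nested dissection.

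This bound has since been surpassed on general graphs, first by Sherman
\cite{She13} and Kelner et al.\ \cite{KLOS14}.
Sherman's argument is the shortest route to it that we know of.
He shows by an elementary iteration that it is enough to find a
\textbf{congestion approximator}, which is a small family of cuts that nearly
determines whether a demand can be routed.
The difficulty lies in building this family.
Sherman does so by recursing on M\k{a}dry's $j$-tree decomposition
\cite{Mad10}, which rests on low-stretch spanning trees and a further
multiplicative weights argument, and he applies the cut sparsifiers of
Bencz\'ur and Karger \cite{BK15} at every level.
The nearly-linear time constructions \cite{RST14,Pen16,LRW25,FLL26,Vau26}
instead play cut-matching games, whose rounds are flow problems of their own.
Exact algorithms for integer capacities also give the bound, but they rely on
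interior point methods with dynamic data structures \cite{DGG22,CKL25}, or on
the congestion approximators just mentioned \cite{Wic26}.

We build a congestion approximator using only three operations: averaging
numbers along edges, rounding them, and contracting vertices.
This gives the following.

\begin{theorem}
\label{thm:main}
Fix a constant $\gamma>0$.
Given an undirected graph with $m$ edges and positive real capacities, vertices
$s$ and $t$, and $0<\epsilon<1$, we can compute in
$O(m^{1+\gamma}\epsilon^{-2-\gamma})$ time a feasible $s$-$t$ flow whose value
is, with high probability, at least $1-\epsilon$ times the maximum.
\end{theorem}

The theorem of Miller and Peng follows by setting $\gamma=1/5$ and discarding
the separators.
The running time in Theorem \ref{thm:main} is not an improvement on the works
above; our contribution is the proof.
Beyond basic probability and convexity, it uses two outside facts: Pinsker's
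inequality and the stability of the Cauchy distribution.

The outer layers of the proof are known, and we prove them here in the form we
need.
The reduction to congestion approximators is Sherman's \cite{She13,She17}.
Building one by repeated contraction follows the expander hierarchy of Goranci
et al.\ \cite{GRST21}, which is the construction closest to ours.
In place of their boundary-linked expanders we ask only that each cut be
preserved in expectation, as in \cite{Rac08,Mad10}.
The passage from one cut to all cuts, at the price of squaring the quality, is
adapted from Ghaffari et al.\ \cite{GKK15}.

The partitioning routine also has precedents.
Averaging distributions that are accessed through random projections comes from
the cut-matching game \cite{KRV09}, where entropy has served as a potential
\cite{KKOV07}.
That entropy growth bounds the distance between random walks started at
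neighboring vertices is known in probability \cite{BDKY15}.
Cauchy projections for $\ell_1$ distances are due to Indyk \cite{Ind06}, and
hashing by rounding them to Datar et al.\ \cite{DIIM04}.
Diffusing at a rate inverse to the local difference is the idea of total
variation denoising \cite{ROF92}.
To our knowledge, what is new is their combination into a routine that computes
no flows, and the truncated entropy argument showing that it preserves cuts.

Section \ref{sec:background} fixes notation.
Section \ref{sec:overview} states three lemmas and derives
Theorem \ref{thm:main} from them.
They are proved in Sections \ref{sec:flow}, \ref{sec:hierarchy} and
\ref{sec:partition}, and Section \ref{sec:comments} has closing remarks.
A routine reduction of the range of capacities is in
Appendix \ref{sec:capacities}.

\section{Background and Notations}
\label{sec:background}

We count operations on real numbers at unit cost.
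These include $\exp$, $\tan$, rounding, and drawing a uniform number from
$[0,1)$.
``With high probability'' means with failure probability at most $m^{-a}$, for
any chosen constant $a$.
For a vector $x$ and a set of indices $S$ we write $x(S)=\sum_{i\in S}x(i)$,
and $\one_S$ is the indicator vector of $S$.

\subsection{Graphs and Cuts}

A graph $G=(V,E,c)$ has $n$ vertices, $m$ edges and capacities $c$.
It may have parallel edges but has no loops.
The degree $d(v)$ is the total capacity of the edges at $v$.
A \textbf{cut} is a set $X\subseteq V$ other than $\emptyset$ and $V$.
We write $\partial X$ for the edges with exactly one end in $X$, and
$\partial\cP$ for the edges joining different parts of a partition $\cP$.

For an integer $U$, we call $G$ \textbf{$U$-bounded} if it is connected,
$n\ge2$, all capacities are at least $1$, and $d(V)\le U$.
In this case $n,m\le U$, and $1\le c(\partial X)\le U$ for every cut $X$.

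\subsection{Flows and Congestion Approximators}

Orient the edges arbitrarily and let $B$ be the edge-vertex incidence matrix,
so that $(B\phi)(e)=\phi(u)-\phi(v)$ for $e=uv$.
A \textbf{demand} is a vector $b\in\R^V$ with $b(V)=0$.
A flow $f\in\R^E$ routes $b$ if $B^Tf=b$.
Its congestion is $\max_e|f(e)|/c(e)$, and it is feasible if this is at
most $1$.
An $s$-$t$ flow of value $F$ is one that routes $F(\one_s-\one_t)$.

For a family of cuts $\cC$, let $\size(\cC)=\sum_{S\in\cC}|S|$ and
\[
\|b\|_{\cC}=\max_{S\in\cC}\frac{|b(S)|}{c(\partial S)}.
\]
We omit the subscript when $\cC$ consists of all cuts.
A feasible flow sends at most $c(\partial S)$ across a cut $S$, so it satisfies
$\|B^Tf\|\le1$.

\begin{definition}
A family of cuts $\cC$ is a \textbf{$Q$-congestion approximator} if
$\|b\|\le Q\|b\|_{\cC}$ for all demands $b$.
\end{definition}

\subsection{Entropy}

The entropy $H(p)=-\sum_vp(v)\ln p(v)$ of a probability distribution on $V$ is
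concave and lies in $[0,\ln n]$.
Pinsker's inequality \cite{CT06} states that
$\sum_vp(v)\ln(p(v)/\bar p(v))\ge\frac12\|p-\bar p\|_1^2$ for any two
distributions $p$ and $\bar p$.
Applying it to each of $p$ and $p'$, with $\bar p=(p+p')/2$, and adding gives
\begin{equation}
\label{eq:pinsker}
2H\Big(\frac{p+p'}{2}\Big)-H(p)-H(p')\ \ge\ \frac14\|p-p'\|_1^2 .
\end{equation}
We also use that $|p(X)-p'(X)|\le\frac12\|p-p'\|_1$ for every set $X$.

\subsection{Cauchy Variables}

A standard Cauchy variable $C$ has density $1/(\pi(1+x^2))$, and can be sampled
as the tangent of a uniform angle.
This distribution is stable: if $g$ has independent standard Cauchy entries,
then $\langle g,x\rangle$ is distributed as $\|x\|_1C$ for every fixed vector
$x$ (see \cite{Ind06}).
For $z\ge0$ define the non-decreasing function
\[
h(z)=\Ex\min\{1,z|C|\}.
\]
Since $\Pr[|C|\ge1]=1/2$, and since $\Pr[|C|>x]\le1/x$ gives
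$h(z)\le\int_0^1\min\{1,z/x\}\,dx$, we have
\begin{equation}
\label{eq:h}
h(z)\ge\tfrac12\min\{1,z\}\quad\text{for all }z,
\qquad\qquad
h(z)\le z\,(1+\ln(1/z))\quad\text{for }0<z\le1.
\end{equation}

\section{Overview of Our Algorithm}
\label{sec:overview}

We describe the algorithm from the outside in.
Its outermost layer turns a congestion approximator into a flow.

\begin{lemma}
\label{lem:flow}
Given a $U$-bounded graph, vertices $s$ and $t$, a $Q$-congestion approximator
$\cC$ with the capacities of its cuts, and $0<\epsilon\le1/2$, we can find a
feasible $s$-$t$ flow of at least $1-4\epsilon$ times the maximum value in time
\[
O\big(Q^2\epsilon^{-2}\,(m+\size(\cC))\log(2|\cC|)\log^2(U/\epsilon)\big).
\]
\end{lemma}

We can therefore afford an approximator whose quality is a small power of $U$.

\begin{lemma}
\label{lem:approximator}
Fix an integer $q\ge1$.
Given a $U$-bounded graph, we can find in $\tilde{O}(mU^{4/q})$ time a family
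of cuts $\cC$ and their capacities, such that $\size(\cC)=\tilde{O}(n)$ and
with high probability $\cC$ is an $\tilde{O}(U^{2/q})$-congestion approximator.
\end{lemma}

The cuts in $\cC$ are the clusters that appear when we partition the graph,
contract the parts, and repeat.
Each round has to shrink the graph, and it has to let us move any given cut,
at small cost, to one that respects the partition.
The next lemma provides both, and is the core of the paper.
Throughout, we set
\[
\Lambda=\lceil12\ln U\rceil,\qquad\beta=20\Lambda^4 .
\]

\begin{lemma}
\label{lem:partition}
Given a $U$-bounded graph and an integer $1\le K\le U$, the routine
\textsc{Partition} returns in $O((K^2+\Lambda)K^2m)$ time a random partition
$\cP$ of $V$ such that:
\begin{enumerate}
\item\label{part:shrink}
$\Ex\,c(\partial\cP)\le(\beta/K)\,c(E)$.
\item\label{part:preserve}
For every fixed $X\subseteq V$ there is a random set $X'$, which is a union of
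parts of $\cP$, with
\[
\Ex\,c(\partial X')\le\beta\,c(\partial X)
\qquad\text{and}\qquad
\Ex\,d(X\sd X')\le\beta K\,c(\partial X).
\]
\end{enumerate}
\end{lemma}

The set $X'$ appears only in the analysis.
With $K\approx U^{1/q}$, Part \ref{part:shrink} reduces the graph to a point in
a constant number of rounds.
In Part \ref{part:preserve}, the losses in the first bound multiply from round
to round, while those in the second only add.
So it is essential that the first bound is free of $K$.

\Proofof{Theorem \ref{thm:main}}
Assume first that $\epsilon\le1/5$.
By Appendix \ref{sec:capacities}, after $O(m\log m)$ time and the loss of a
factor $1-\epsilon$ in the flow value, the graph is $U$-bounded with
$U=O(m^3/\epsilon)$.
Lemmas \ref{lem:approximator} and \ref{lem:flow} then give a flow of at least
$1-5\epsilon$ times the maximum value in time
\[
\tilde{O}\big(mU^{4/q}\epsilon^{-2}\big)
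=\tilde{O}\big(m^{1+12/q}\epsilon^{-2-4/q}\big).
\]
Any $q>12/\gamma$ gives the stated bound, with room to absorb the logarithms.
For the theorem, run this with $\epsilon/5$ in place of $\epsilon$.
\QED

The unit capacity square mesh gives a picture of Lemma \ref{lem:partition}.
Cut it into $K\times K$ blocks at a random offset.
About a $1/K$ fraction of the edges join different blocks.
A straight cut can be pushed to the nearest block boundary, which keeps its
length and moves $O(K)$ vertices per unit of length.
In an expander the right partition is very different: it has a single part, and
the smaller side of a cut is moved entirely.
\textsc{Partition} handles both situations, and all those in between, by one
rule.

\section{Using Congestion Approximators}
\label{sec:flow}

This section is a version of Sherman's argument.
We first route a demand up to a small error on the cuts of $\cC$.

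\begin{lemma}
\label{lem:mwu}
Given a demand $b$ and $0<\eta\le1$, we can find a feasible flow $f$ in
$N=\lceil16\eta^{-2}\ln(2|\cC|)\rceil$ steps of $O(m+\size(\cC))$ time each,
such that if $\|b\|\le1$ then $\|b-B^Tf\|_{\cC}\le\eta$.
\end{lemma}

\Proof
Let $\sigma=\eta/8$, and keep a number $z(S)$, initially $0$, for each
$S\in\cC$.
Step $j$ computes
\[
\phi=\sum_{S\in\cC}\frac{\sinh z(S)}{c(\partial S)}\one_S,\qquad
f^{(j)}(e)=c(e)\,\mathrm{sign}\big((B\phi)(e)\big),\qquad
r(S)=\frac{(b-B^Tf^{(j)})(S)}{c(\partial S)},
\]
and adds $\sigma r(S)$ to each $z(S)$.
The output $f$ is the average of the $N$ feasible flows $f^{(j)}$.

Suppose $\|b\|\le1$, so that $|r(S)|\le2$.
Integrating over the level sets $X_y=\{v:\phi(v)>y\}$ gives
\[
\langle\phi,b\rangle=\int b(X_y)\,dy\le\int c(\partial X_y)\,dy
=\sum_ec(e)\,|(B\phi)(e)|=\langle\phi,B^Tf^{(j)}\rangle .
\]
In other words, $\sum_Sr(S)\sinh z(S)\le0$.
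For $|y|\le1$, the bound $\exp(y)\le1+y+y^2$ implies
$\cosh(z+y)\le(1+y^2)\cosh z+y\sinh z$.
So each step multiplies $\sum_S\cosh z(S)$ by at most $1+4\sigma^2$, and at the
end $\exp|z(S)|\le2|\cC|\exp(4\sigma^2N)$ for every $S$.
Hence
\[
\frac{|(b-B^Tf)(S)|}{c(\partial S)}=\frac{|z(S)|}{\sigma N}
\le\frac{\ln(2|\cC|)}{\sigma N}+4\sigma\le\eta .
\]
\QED

\Proofof{Lemma \ref{lem:flow}}
Let $F^*\in[1,U]$ be the maximum flow value and let $J=\lceil\log_2U\rceil+1$.
To test a value $F$, start from $b_0=F(\one_s-\one_t)$.
For $0\le i<J$, apply Lemma \ref{lem:mwu} to $b_i$ with $\eta=\epsilon/Q$ to
get $f_i$, and set $b_{i+1}=(b_i-B^Tf_i)/\epsilon$.
Let $f_T$ route $\epsilon^Jb_J$ on an arbitrary spanning tree.
Then $f=f_T+\sum_{i<J}\epsilon^if_i$ routes $b_0$ exactly.
We accept $F$ if the congestion of $f$ is at most $1+3\epsilon$.

Every $F\le F^*$ is accepted.
Indeed $\|b_0\|\le1$, and $\|b_i\|\le1$ implies
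$\|b_{i+1}\|\le Q\|b_{i+1}\|_{\cC}\le1$.
A tree edge whose removal gives the cut $X$ carries
$\epsilon^J|b_J(X)|\le\epsilon^JU\le\epsilon$ in $f_T$, and has capacity at
least $1$.
So $f$ has congestion at most $\epsilon+1/(1-\epsilon)\le1+3\epsilon$.

Now bisect $[0,U]$, keeping the lower end accepted and the upper end at
least $F^*$.
After $O(\log(U/\epsilon))$ tests we have an accepted value
$F\ge F^*-\epsilon\ge(1-\epsilon)F^*$.
Dividing its flow by $1+3\epsilon$ gives a feasible flow of value at least
$(1-4\epsilon)F^*$.
\QED

\section{Converting Partitions to Congestion Approximators}
\label{sec:hierarchy}

Set $K=\lceil U^{1/q}\rceil$, $L=3q$ and $\alpha=4LK\beta^L=\tilde{O}(U^{1/q})$.
By raising $U$ to a constant depending on $q$ if necessary, we may assume that
$U\ge16$ and $\beta\le\sqrt K$.
Then $(\beta/K)^LU\le U^{-1/2}\le1/4$.

Let $G_0=G$.
For $0\le i<L$, obtain $G_{i+1}$ from $G_i$ by running \textsc{Partition} with
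fresh randomness, merging each part into one vertex, and deleting loops.
If $G_i$ is a single vertex, let $G_{i+1}=G_i$.
Every other $G_i$ is $U$-bounded and has at most $m$ edges.
We identify a vertex of $G_i$ with the set $S\subseteq V$ merged into it, so
its degree is $c(\partial S)$.
The vertices of $G_0,\dots,G_{L-1}$ other than $V$ form a family of cuts of
size at most $Ln$, which we call a \textbf{hierarchy}.

Say that a family $\cC$ \textbf{covers} a cut $X$ if
$|b(X)|\le\alpha\,c(\partial X)\,\|b\|_{\cC}$ for all demands $b$.
This property is kept when $\cC$ is enlarged.

\begin{lemma}
\label{lem:cover}
A hierarchy $\cC$ covers any fixed cut $X$ with probability at least $1/2$.
\end{lemma}

\Proof
Let $X_0=X$, and let $X_{i+1}$ be the set given by Part \ref{part:preserve} of
Lemma \ref{lem:partition} for $X_i$ in $G_i$, with $X_{i+1}=X_i$ if $G_i$ is a
single vertex.
Let $\cS_i$ be the set of vertices of $G_i$ that make up $X_i\sd X_{i+1}$, and
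let $Z=\sum_{i<L}\sum_{S\in\cS_i}c(\partial S)$.
Conditioning on one round at a time, Lemma \ref{lem:partition} gives
$\Ex\,c(\partial X_i)\le\beta^ic(\partial X)$, and also
\[
\Ex\,Z\le\sum_{i<L}\beta K\cdot\beta^ic(\partial X)
\le\frac{\alpha}{4}\,c(\partial X),
\qquad
\Ex\,c(E(G_L))\le(\beta/K)^LU\le\frac14 .
\]
By Markov's inequality, with probability at least $1/2$ we have both
$Z\le\alpha\,c(\partial X)$ and $c(E(G_L))<1$.
Then the connected graph $G_L$ has no edges, so $X_L$ is $\emptyset$ or $V$.
Every demand $b$ therefore has $b(X_L)=0$, and
\[
|b(X)|\le\sum_{i<L}|b(X_i)-b(X_{i+1})|
\le\sum_{i<L}\sum_{S\in\cS_i}|b(S)|\le Z\,\|b\|_{\cC}.
\]
\QED

\Proofof{Lemma \ref{lem:approximator}}
The union of $n$ independent hierarchies fails to cover a given cut with
probability at most $2^{-n}$, and there are fewer than $2^n$ cuts.
So there exists a family $\cS$ of at most $Ln^2$ cuts that covers every cut.
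Fix one such family; the algorithm does not need to know it.

The algorithm returns the union $\cC$ of $k$ independent hierarchies.
It covers all members of $\cS$ except with probability $Ln^22^{-k}$, so
$k=O(\log U)$ makes the failure probability any desired inverse power of $U$.
When it does cover them, every demand satisfies
\[
\|b\|\le\alpha\|b\|_{\cS}\le\alpha^2\|b\|_{\cC}.
\]
We have $\alpha^2=\tilde{O}(U^{2/q})$ and $\size(\cC)\le kLn$.
The $kL$ calls to \textsc{Partition} take $\tilde{O}(K^4m)$ time in total, and
the capacities of the cuts are the degrees in the contracted graphs.
\QED

\section{Partitioning by Averaging}
\label{sec:partition}

It remains to prove Lemma \ref{lem:partition}.
At time $j$, each vertex $v$ holds a probability distribution $p_v^{(j)}$
on $V$.
We drop the superscript when the time is clear.
The \textbf{midpoint} and \textbf{length} of an edge $e=uv$ are
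\[
p_e=\frac{p_u+p_v}{2},\qquad\ell_e=\|p_u-p_v\|_1\le2 .
\]
A \textbf{projection} is a vector $y\in\R^V$ with $y(v)=\langle g,p_v\rangle$,
where $g$ is a fresh vector of independent standard Cauchy variables.
By stability, $y(u)-y(v)$ is distributed as $\|p_u-p_v\|_1C$.
The routine is shown in Algorithm \ref{alg:partition}.

\begin{algorithm}[ht]
\textsc{Partition}

\underline{Input:} A $U$-bounded graph $G=(V,E,c)$ and an integer $K$.

\underline{Output:} A partition $\cP$ of $V$.

\begin{algorithmic}[1]
\STATE Set $p_v^{(0)}=\one_v$ for every vertex $v$.
\FOR{$j=0,\dots,K^2-1$}
\STATE Take a projection $y$ of $p^{(j)}$.
\STATE For every edge $e=uv$, set $w_e=1/\max\{1,\,K|y(u)-y(v)|\}$.
\STATE For every vertex $v$, set
$\displaystyle p_v^{(j+1)}=\sum_{e\ni v}\frac{c(e)}{d(v)}
\Big((1-w_e)\,p_v^{(j)}+w_e\,p_e^{(j)}\Big)$.
\ENDFOR
\STATE Pick $\tau$ uniformly from $\{0,\dots,K^2-1\}$.
\STATE Take projections $y_1,\dots,y_\Lambda$ of $p^{(\tau)}$ and independent
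uniform shifts $\theta_1,\dots,\theta_\Lambda\in[0,1)$.
\RETURN the partition of the vertices by their labels
$\big(\lfloor y_i(v)+\theta_i\rfloor\big)_{1\le i\le\Lambda}$.
\end{algorithmic}
\caption{Partitioning by averaging}
\label{alg:partition}
\end{algorithm}

The distributions are never written down.
View $p^{(j)}$ as the matrix with rows $p_v^{(j)}$.
The update is then $p^{(j+1)}=A_jp^{(j)}$ for a matrix $A_j$ with $O(m)$
non-zero entries, which we store.
A projection of $p^{(j)}$ is $A_{j-1}\cdots A_0\,g$, and takes $O(K^2m)$ time.
There are $K^2+\Lambda$ projections, which gives the time bound in
Lemma \ref{lem:partition} for computing the labels.
Grouping equal labels by sorting takes $O(n\Lambda\log n)$ further time, which
we charge to the contraction in Section \ref{sec:hierarchy}, where it is within
the $\tilde{O}(K^4m)$ bound.

The Cauchy variables enter the analysis through three estimates.
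Note that \eqref{eq:h} and $h\le1$ give $h(z)\le\Lambda z$ for all
$z\ge1/(2K)$, because $1+\ln(2K)\le\Lambda$.

First, condition on everything before step $j$.
If $\ell_e>0$, then $\Ex\,w_e=h(1/(K\ell_e))$, since $1/C$ is also standard
Cauchy.
Thus $\Ex[w_e]\,\ell_e^2\ge\frac12\min\{\ell_e^2,\ell_e/K\}$, and we get the
following bounds, which are trivial when $\ell_e=0$:
\begin{equation}
\label{eq:rate}
\Ex[w_e]\,\ell_e\le\frac{\Lambda}{K},\qquad\qquad
\Ex[w_e]\,\ell_e^2\ge\frac{1}{2K}\Big(\ell_e-\frac1K\Big).
\end{equation}

Next, condition on $\tau$ and on all the averaging steps.
A random shift separates two reals at distance $z$ with probability
$\min\{1,z\}$.
So the $\Lambda$ coordinates of the label separate vertices $u$ and $v$
independently, each with probability $h(\|p_u-p_v\|_1)$.
For an edge $e$ this gives
\begin{equation}
\label{eq:cutprob}
\Pr[e\in\partial\cP]\le\Lambda\,h\Big(\ell_e^{(\tau)}+\frac1K\Big)
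\le\Lambda^2\Big(\ell_e^{(\tau)}+\frac1K\Big).
\end{equation}
Finally, two vertices with $\|p_u-p_v\|_1>1/2$ get the same label with
probability at most $(3/4)^\Lambda\le U^{-3}$, by \eqref{eq:h}.
There are at most $U^2$ pairs, so with probability at least $1-1/U$,
\begin{equation}
\label{eq:diameter}
\|p_u^{(\tau)}-p_v^{(\tau)}\|_1\le\frac12
\quad\text{whenever $u$ and $v$ are in the same part.}
\end{equation}

\subsection{Leakage Across a Cut}

Fix $X\subseteq V$ and let $x_v=p_v(X)$.
Initially $x=\one_X$.
We measure how far it has drifted by
\[
D^{(j)}=\sum_vd(v)\,\big|x_v^{(j)}-\one_X(v)\big|
=\sum_{v\in X}d(v)\big(1-x_v^{(j)}\big)+\sum_{v\notin X}d(v)\,x_v^{(j)} .
\]

\begin{lemma}
\label{lem:leak}
$\Ex\,D^{(j)}\le\Lambda K\,c(\partial X)$ for all $0\le j\le K^2$, and hence
also for $j=\tau$.
\end{lemma}

\Proof
One step changes $d(v)x_v$ by $\frac12\sum_{e=uv}c(e)w_e(x_u-x_v)$, where the
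sum is over the edges at $v$.
If both ends of an edge are on the same side of $X$, its two contributions to
$D$ cancel.
So
\[
D^{(j+1)}-D^{(j)}=\sum_{e=uv,\ u\in X,\ v\notin X}c(e)\,w_e\,(x_u-x_v)
\le\sum_{e\in\partial X}c(e)\,w_e\,\ell_e .
\]
By \eqref{eq:rate} this has expectation at most $\Lambda\,c(\partial X)/K$.
The lemma follows since $D^{(0)}=0$.
\QED

\subsection{Charging Cut Edges to Entropy}

An edge that is likely to be cut is long, and averaging across a long edge
raises the entropy.
The same is true for any concave function that lies below the entropy and
touches it at the midpoint of the edge.

\begin{lemma}
\label{lem:entropy}
Let $\psi$ be a concave function on distributions with $0\le\psi\le H$, and let
$\Psi^{(j)}=\sum_vd(v)\,\psi(p_v^{(j)})$.
For each $j$, let $M^{(j)}$ be a set of edges, determined by $p^{(j)}$, such
that $\psi(p_e^{(j)})=H(p_e^{(j)})$ for all $e\in M^{(j)}$.
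Then
\[
\Ex\,c\big(M^{(\tau)}\cap\partial\cP\big)\le
\frac{\Lambda^2}{K}\Big(8\,\Ex\,\Psi^{(K^2)}+2\,\Ex\,c(M^{(\tau)})\Big).
\]
\end{lemma}

\Proof
The update writes $p_v^{(j+1)}$ as a convex combination of $p_v$ and the
midpoints of the edges at $v$.
Applying Jensen's inequality and summing over $v$ with weights $d(v)$ gives
\[
\Psi^{(j+1)}-\Psi^{(j)}\ge
\sum_{e=uv}c(e)\,w_e\,\big(2\psi(p_e)-\psi(p_u)-\psi(p_v)\big).
\]
Every term is non-negative by concavity.
For $e\in M^{(j)}$, the last factor is at least $2H(p_e)-H(p_u)-H(p_v)$, which
is at least $\ell_e^2/4$ by \eqref{eq:pinsker}.
So by \eqref{eq:rate},
\[
\Ex\big[\Psi^{(j+1)}-\Psi^{(j)}\big]\ge
\frac{1}{8K}\,\Ex\sum_{e\in M^{(j)}}c(e)\Big(\ell_e^{(j)}-\frac1K\Big).
\]
Averaging over the $K^2$ values of $j$ and using $\Psi^{(0)}\ge0$, we get
\[
\Ex\sum_{e\in M^{(\tau)}}c(e)\Big(\ell_e^{(\tau)}-\frac1K\Big)
\le\frac8K\,\Ex\,\Psi^{(K^2)} .
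\]
Now add $\frac2K\Ex\,c(M^{(\tau)})$ to both sides and apply \eqref{eq:cutprob}.
\QED

\Proofof{Lemma \ref{lem:partition}}
For Part \ref{part:shrink}, use Lemma \ref{lem:entropy} with $\psi=H$ and
$M^{(j)}=E$.
Since $\Psi\le2c(E)\ln U$, it gives
$\Ex\,c(\partial\cP)\le2\Lambda^3c(E)/K$.

For Part \ref{part:preserve}, take $X'=X$ if $X$ is $\emptyset$ or $V$.
Otherwise $c(\partial X)\ge1$, and we use Lemma \ref{lem:entropy} with
\[
\psi(p)=\min\big\{H(p),\ \Lambda\,p(X),\ \Lambda\,(1-p(X))\big\},
\qquad
M^{(j)}=\Big\{e:\ \tfrac18\le p_e^{(j)}(X)\le\tfrac78\Big\}.
\]
This $\psi$ is a minimum of concave functions, so it is concave.
It equals $H$ at the midpoints of the edges of $M$ because
$H\le\ln U\le\Lambda/8$.

Both quantities in Lemma \ref{lem:entropy} are now controlled by the leakage.
As $\psi(p_v)\le\Lambda\,|x_v-\one_X(v)|$, we have $\Psi\le\Lambda D$.
An edge $uv\in M\setminus\partial X$ has
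$|x_u-\one_X(u)|+|x_v-\one_X(v)|\ge1/4$, so $c(M)\le c(\partial X)+4D$.
Lemmas \ref{lem:leak} and \ref{lem:entropy} therefore give
\begin{equation}
\label{eq:local}
\Ex\,c\big(M^{(\tau)}\cap\partial\cP\big)
\le\frac{\Lambda^2}{K}\big(8\Lambda^2K+2+8\Lambda K\big)\,c(\partial X)
\le18\Lambda^4\,c(\partial X).
\end{equation}

Let $X'$ be the union of the parts that contain a vertex with
$x_v^{(\tau)}\ge1/2$.
Suppose that \eqref{eq:diameter} holds.
Then $x^{(\tau)}$ varies by at most $1/4$ within a part, so it is at least
$1/4$ on $X'$ and less than $1/2$ off $X'$.
This has two consequences.
\begin{itemize}
\item Each edge $e\in\partial X'$ has $1/8\le p_e^{(\tau)}(X)\le3/4$.
Hence $\partial X'\subseteq M^{(\tau)}\cap\partial\cP$.
\item Each $v\in X\sd X'$ has $|x_v^{(\tau)}-\one_X(v)|\ge1/4$.
Hence $d(X\sd X')\le4D^{(\tau)}$.
\end{itemize}
Both $c(\partial X')$ and $d(X\sd X')$ are always at most $U$.
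So the event that \eqref{eq:diameter} fails adds at most $1\le c(\partial X)$
to each expectation.
By \eqref{eq:local} and Lemma \ref{lem:leak},
\[
\Ex\,c(\partial X')\le(18\Lambda^4+1)\,c(\partial X),\qquad
\Ex\,d(X\sd X')\le(4\Lambda K+1)\,c(\partial X).
\]
These are at most $\beta\,c(\partial X)$ and $\beta K\,c(\partial X)$
respectively.
\QED

\section{Comments / Future Work}
\label{sec:comments}

Figure \ref{fig:summary} shows where the time goes.
The two stages are run one after the other, and neither calls the other.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Operation & Number of Calls & Cost & Total Cost\\
\hline\hline
Projection in \textsc{Partition} & $K^2$ & $K^2m$ & $K^4m$\\
\hline
Step of Lemma \ref{lem:mwu} & $K^4\epsilon^{-2}$ & $m$ & $K^4m\epsilon^{-2}$\\
\hline
\end{tabular}
\caption{Costs up to logarithmic factors, with $K\approx(m^3/\epsilon)^{1/q}$.
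The exponent $6/5$ corresponds to $q=60$.}
\label{fig:summary}
\end{center}
\end{figure}

The weights $w_e$ are what separates \textsc{Partition} from an ordinary random
walk.
With $w_e=1$, the proof of Lemma \ref{lem:leak} would bound the leakage only
by $K^2c(\partial X)$.
A factor of $K$ would then enter \eqref{eq:local} and compound over the rounds.
A similar quadratic loss appears in expander decompositions based on ordinary
walks \cite{HHM24}.

We have not tried to optimize constants or logarithms, and the constant hidden
in Theorem \ref{thm:main} is very large.
The factor $\beta$ lost in each round also keeps this approach from reaching
nearly-linear time.
Li, Rao and Wang \cite{LRW25} avoid such compounding by not contracting, and it
would be interesting to know whether averaging can replace the flow
computations in their construction.

\begin{thebibliography}{BDKY15}
\small

\bibitem[BDKY15]{BDKY15}
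I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
Disorder, entropy and harmonic functions.
\emph{Annals of Probability}, 43(5), 2015.

\bibitem[BK15]{BK15}
A.~Bencz\'ur and D.~Karger.
Randomized approximation schemes for cuts and flows in capacitated graphs.
\emph{SIAM Journal on Computing}, 44(2), 2015.

\bibitem[CKL+25]{CKL25}
L.~Chen, R.~Kyng, Y.~Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
\emph{Journal of the ACM}, 72(3), 2025.

\bibitem[CKM+11]{CKM11}
P.~Christiano, J.~Kelner, A.~M\k{a}dry, D.~Spielman, and S.-H.~Teng.
Electrical flows, Laplacian systems, and faster approximation of maximum flow
in undirected graphs. In \emph{STOC}, 2011.

\bibitem[CT06]{CT06}
T.~Cover and J.~Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[DGG+22]{DGG22}
S.~Dong, Y.~Gao, G.~Goranci, Y.~T.~Lee, R.~Peng, S.~Sachdeva, and G.~Ye.
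Nested dissection meets IPMs: planar min-cost flow in nearly-linear time.
In \emph{SODA}, 2022.

\bibitem[DIIM04]{DIIM04}
M.~Datar, N.~Immorlica, P.~Indyk, and V.~Mirrokni.
Locality-sensitive hashing scheme based on $p$-stable distributions.
In \emph{SoCG}, 2004.

\bibitem[FF56]{FF56}
L.~Ford and D.~Fulkerson.
Maximal flow through a network.
\emph{Canadian Journal of Mathematics}, 8, 1956.

\bibitem[FLL26]{FLL26}
H.~Fleischmann, G.~Z.~Li, and J.~Li.
Faster weak expander decompositions and approximate max flow.
In \emph{ICALP}, 2026.

\bibitem[GKK+15]{GKK15}
M.~Ghaffari, A.~Karrenbauer, F.~Kuhn, C.~Lenzen, and B.~Patt-Shamir.
Near-optimal distributed maximum flow.
In \emph{PODC}, 2015. arXiv:1508.04747.

\bibitem[GRST21]{GRST21}
G.~Goranci, H.~R\"acke, T.~Saranurak, and Z.~Tan.
The expander hierarchy and its applications to dynamic graph algorithms.
In \emph{SODA}, 2021. arXiv:2005.02369.

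\bibitem[HHM+24]{HHM24}
K.~Hanauer, M.~Henzinger, R.~M\"unk, H.~R\"acke, and M.~V\"otsch.
Expander hierarchies for normalized cuts on graphs.
arXiv:2406.14111, 2024.

\bibitem[Ind06]{Ind06}
P.~Indyk.
Stable distributions, pseudorandom generators, embeddings, and data stream
computation. \emph{Journal of the ACM}, 53(3), 2006.

\bibitem[KKOV07]{KKOV07}
R.~Khandekar, S.~Khot, L.~Orecchia, and N.~Vishnoi.
On a cut-matching game for the sparsest cut problem.
Technical report, UC Berkeley, 2007.

\bibitem[KLOS14]{KLOS14}
J.~Kelner, Y.~T.~Lee, L.~Orecchia, and A.~Sidford.
An almost-linear-time algorithm for approximate max flow in undirected graphs,
and its multicommodity generalizations. In \emph{SODA}, 2014.

\bibitem[KRV09]{KRV09}
R.~Khandekar, S.~Rao, and U.~Vazirani.
Graph partitioning using single commodity flows.
\emph{Journal of the ACM}, 56(4), 2009.

\bibitem[LRW25]{LRW25}
J.~Li, S.~Rao, and D.~Wang.
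Congestion-approximators from the bottom up.
In \emph{SODA}, 2025. arXiv:2407.04976.

\bibitem[Mad10]{Mad10}
A.~M\k{a}dry.
Fast approximation algorithms for cut-based problems in undirected graphs.
In \emph{FOCS}, 2010.

\bibitem[MP13]{MP13}
G.~L.~Miller and R.~Peng.
Approximate maximum flow on separable undirected graphs.
In \emph{SODA}, 2013. arXiv:1210.5227.

\bibitem[Pen16]{Pen16}
R.~Peng.
Approximate undirected maximum flows in $O(m\,\mathrm{polylog}(n))$ time.
In \emph{SODA}, 2016.

\bibitem[R\"ac08]{Rac08}
H.~R\"acke.
Optimal hierarchical decompositions for congestion minimization in networks.
In \emph{STOC}, 2008.

\bibitem[ROF92]{ROF92}
L.~Rudin, S.~Osher, and E.~Fatemi.
Nonlinear total variation based noise removal algorithms.
\emph{Physica D}, 60, 1992.

\bibitem[RST14]{RST14}
H.~R\"acke, C.~Shah, and H.~T\"aubig.
Computing cut-based hierarchical decompositions in almost linear time.
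In \emph{SODA}, 2014.

\bibitem[She13]{She13}
J.~Sherman.
Nearly maximum flows in nearly linear time.
In \emph{FOCS}, 2013. arXiv:1304.2077.

\bibitem[She17]{She17}
J.~Sherman.
Generalized preconditioning and undirected minimum-cost flow.
In \emph{SODA}, 2017.

\bibitem[Vau26]{Vau26}
T.~Vaughn.
Cut-matching with attenuation: faster expander decompositions and approximate
max flow. arXiv:2611.36753, 2026.

\bibitem[Wic26]{Wic26}
A.~Wice.
Maximum flow and minimum-cost flow in near-linear time.
arXiv:2612.21496, 2026.

\end{thebibliography}

\appendix
\section{Bounding the Capacities}
\label{sec:capacities}

This reduction is standard; see \cite{CKM11}.
If $s$ and $t$ are not connected, return the zero flow.
Otherwise, let $\omega$ be the largest number such that some $s$-$t$ path has
all capacities at least $\omega$.
It can be read off a maximum spanning forest in $O(m\log m)$ time.
The vertices reachable from $s$ through edges of capacity greater than $\omega$
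form an $s$-$t$ cut of capacity at most $m\omega$.
So the maximum flow value satisfies $\omega\le F^*\le m\omega$.

Lower all capacities above $m\omega$ to $m\omega$, and delete all edges of
capacity below $\epsilon\omega/m$.
To see the effect, take a maximum flow without cycles and decompose it into
paths.
It carries at most $F^*$ on any edge, so the first change keeps it feasible.
The paths through deleted edges carry at most $\epsilon\omega\le\epsilon F^*$
in total, so a flow of value $(1-\epsilon)F^*$ survives the second.

Finally, keep only the component of $s$, and measure capacities in units of
$\epsilon\omega/m$.
They now lie in $[1,m^2/\epsilon]$, so the graph is $U$-bounded for
$U=\lceil2m^3/\epsilon\rceil$.
Every feasible flow in it is, in the original units, feasible in the input
graph.

\end{document}
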